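\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{cond}{Condition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bX}{\mathbf{X}}

\title{Rebalanced Knockoffs for Unknown Hidden Markov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knockoffs control the false discovery rate (FDR) for every response and every importance statistic, provided that the distribution of the covariates is known. In genetic studies that distribution is a hidden Markov model (HMM) fitted to the sample, and the guarantee does not apply. We show that it can be recovered at a vanishing cost. Our algorithm starts from knockoffs for a fitted model and resets a few randomly chosen entries of each column to their original values, in a way that cancels the effect of the estimation error. It works with any knockoff sampler and needs no sufficient statistic. For nondegenerate HMMs with unknown, position-dependent parameters, the FDR is at most $\alpha+O(n^{-c})$, uniformly over responses and statistics, with no unlabeled data and up to $\exp(n^c)/n$ variables. If the emission laws are distinct, the output agrees with knockoffs built from the true parameters in all but a vanishing fraction of each column, away from the ends of the chain. The FDR guarantee also covers smooth graphical models of bounded degree. Finally, we prove that exact knockoffs for an unknown HMM require exponentially many samples, and that nondegeneracy cannot be dropped.
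\end{abstract}

\section{Introduction}

\subsection{The need for knockoffs with estimated parameters}

A genome-wide association study (GWAS) looks for the genetic markers that carry information about a trait. The markers are numerous and strongly dependent, and little is known about how they act. Knockoffs \cite{BC15,CFJL} suit this problem because they place all assumptions on the covariates. The response may be arbitrary, and any learning algorithm may be used to rank the variables. Sesia, Sabatti and Cand\`es \cite{SSC} brought the method to genetics by constructing exact knockoffs for hidden Markov models, and their construction underlies later analyses of biobank data \cite{KZoom}.

Their theorem assumes that the parameters of the HMM are known. In applications, several parameters per marker are estimated from the genotypes under study and then treated as correct. The experiments in \cite{SSC} suggest that this does little harm when the statistic is based on the Lasso. However, the main attraction of knockoffs is that the statistic and the response do not matter. It is therefore natural to ask whether this freedom can be kept when the parameters are unknown, and at what price.

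\subsection{The assumptions of existing guarantees}

Two approaches retain arbitrary responses and arbitrary statistics. The first is to estimate the covariate distribution so well that the error is undetectable \cite{BCS}. This calls for accuracy $o(n^{-1/2})$, and hence for many more unlabeled than labeled observations. Without outside data, almost the whole sample must be spent on estimation. The second is to condition on a sufficient statistic \cite{HJ}. This is exact, and it works well for several exponential families. An HMM has no useful sufficient statistic, and we shall see that exact knockoffs are out of reach for it.

\subsection{Our contributions}

We introduce \emph{rebalancing}, a step that is applied after knockoffs have been sampled from a fitted model. It resets about $\sqrt n$ entries per column, up to a small power of $n$. The resulting procedure has the following properties.
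\begin{enumerate}
\item \textbf{Valid} for all responses and statistics. Theorem~\ref{thm:main} is a finite-sample FDR bound in which the estimation error is replaced by the part of it that local features cannot explain. The error itself may be much larger than $n^{-1/2}$.
\item \textbf{Free of unlabeled data.} For nondegenerate HMMs (Theorem~\ref{thm:hmm}) and smooth graphical models (Corollary~\ref{cor:param}), a vanishing fraction of the sample suffices for the fit, even if $p$ is exponential in a power of $n$.
\item \textbf{Close to the oracle.} The output nearly coincides with the knockoffs of \cite{SSC} for the true parameters. In a sparse linear model, the two Lasso statistics differ by $o(n^{-1/2})$ (Corollary~\ref{cor:lasso}).
\item \textbf{Efficient.} The running time is polynomial in $n$ and linear in $p$.
\end{enumerate}
Propositions~\ref{prop:exact} and~\ref{prop:rank} show that neither the approximate nature of the exchangeability nor the nondegeneracy assumption can be removed. The paper is theoretical. Its exponents are not optimized, and its bounds are not numerically informative at realistic sample sizes.

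\subsection{Related works}

The closest results are the robustness bound of Barber, Cand\`es and Samworth \cite{BCS}, whose leave-one-out argument we use, and the conditional knockoffs of Huang and Janson \cite{HJ}. Fan and coauthors \cite{ARK,FGLX} prove asymptotic FDR control with in-sample estimates, for particular statistics and under conditions on the response. We borrow from \cite{ARK} the idea of comparing knockoffs to an oracle through a coupling. Niu et al.\ \cite{Niu} study in-sample fitting for a conditional randomization test, also for a particular statistic.

Approximate co-sufficient sampling \cite{BJ,ZB,XH,BBBJ} allows arbitrary statistics in models without sufficient statistics. It tests one hypothesis and does not produce knockoffs, and \cite{BJ} lists HMMs among the models left for future work. From it we take the idea of holding a noisy summary of the data fixed. The use of Laplace noise to hide small perturbations comes from differential privacy \cite{DMNS}. To our knowledge, no earlier construction is valid for all statistics and responses under an unknown HMM while using nearly the whole sample.

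\section{Controlled variable selection with an unknown covariate law}

\subsection{Problem statement}

We observe i.i.d.\ pairs $(X_i,Y_i)$, where $X_i=(X_{i1},\dots,X_{ip})$ has law $P$ on a product of standard Borel spaces. Variable $j$ is \emph{null} if the response is independent of it given the other variables. The FDR of a selected set $\hat{\mathcal S}$ is the expectation of $|\hat{\mathcal S}\cap\mathcal H_0|/\max(1,|\hat{\mathcal S}|)$, where $\mathcal H_0$ is the set of nulls. We write $[p]=\{1,\dots,p\}$ and $L=\log(np)$, and we assume $n\ge8$.

\subsection{The knockoff filter}

Let $\tilde\bX$ be a matrix generated from $\bX$ without looking at the responses. A \emph{knockoff statistic} is a function $W\in\mathbb R^p$ of $(\bX,\tilde\bX,\mathbf Y)$ such that exchanging the $j$th columns of $\bX$ and $\tilde\bX$ changes the sign of $W_j$ and nothing else. At level $\alpha\in(0,1)$, the knockoff+ filter \cite{BC15} selects $\{j:W_j\ge\hat t\}$, where
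\[
\hat t=\min\Big\{t\in\{|W_1|,\dots,|W_p|\}\setminus\{0\}:\ 1+\#\{k:W_k\le-t\}\le\alpha\,\#\{k:W_k\ge t\}\Big\},
\]
and $\min\emptyset=\infty$. The next lemma is the argument of \cite{BCS}, in a form that allows auxiliary randomness. It is proved in Appendix~\ref{app:prelim}.

\begin{lemma}\label{lem:fdr}
Let $\omega$ collect the data and all auxiliary variables. Suppose that, for each null $j$, $\omega$ has a density $\pi_j$ with respect to a measure that is preserved by an involution $\Phi_j$, and that $\Phi_j$ changes the sign of $W_j$ and fixes the other $W_k$. Put $\Lambda_j=\log\{\pi_j(\omega)/\pi_j(\Phi_j\omega)\}$. Then, for every $\epsilon>0$,
\[
\FDR\le\alpha e^{\epsilon}+\PP\Big[\max_{j\in\mathcal H_0}\Lambda_j>\epsilon\Big].
\]
\end{lemma}

Thus it is enough that each single column swap be hard to detect.

\subsection{Two obstacles}

\textbf{Plug-in knockoffs can fail.} Let the entries of $\bX$ be independent and uniform on $q$ symbols, and let the response be independent of $\bX$. This is an HMM with one hidden state. After fitting it by maximum likelihood, the sampler of \cite{SSC} draws each knockoff column from the empirical frequencies of the original column. Let $W_j=\pm1$ be positive when the original frequencies are closer to uniform than those of the knockoff, with $W_j=0$ for a tie. By the central limit theorem, as $n\to\infty$,
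\[
\PP[W_j=1]\to w_q=\PP\big[\|G+G'\|>\|G\|\big],
\]
for independent standard Gaussian vectors $G,G'\in\mathbb R^{q-1}$. Since $w_q\to1$ as $q\to\infty$, we can choose $q$ with $1-w_q<\alpha w_q$. The $W_j$ are independent, so the FDR then tends to one as $n,p\to\infty$.

\medskip
\textbf{Exact knockoffs do not exist.} For a pair $u=(x,x')$ and $E\subseteq[p]$, let $u^E$ be obtained by exchanging $x_k$ and $x_k'$ for all $k\in E$, and let $x^E$ be the first half of $u^E$. A random pair is \emph{pairwise exchangeable} if its law is invariant under all these maps. One unknown parameter is enough to make this property useless.

\begin{prop}[No exact knockoffs]\label{prop:exact}
Consider a two-state HMM on a finite alphabet with initial law $(\theta,1-\theta)$. For Lebesgue-almost every value of the other parameters, the following holds. Suppose an algorithm sees $n$ independent rows, labeled or not, and returns $\tilde X_1$ such that $(X_1,\tilde X_1)$ is pairwise exchangeable for all $\theta$ in an open interval. Then, almost surely, $\tilde X_1$ differs from $X_1$ in at most $\log_2n$ coordinates.
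\end{prop}

The proof is in Appendix~\ref{app:prelim}. The counting is analogous to that in the query lower bound of \cite{Metro}.

\section{Rebalanced knockoffs}\label{sec:reb}

In this section the working law $\hat P$ is fixed. We assume that it is equivalent to $P$ and put $h=\log(dP/d\hat P)$. We are given a sampler that is exact for $\hat P$. This means that if $X\sim\hat P$ and $X'$ is its output, then the law $\hat\mu$ of $(X,X')$ is pairwise exchangeable. We apply it independently to each of $n$ rows and write $U_i=(X_i,X_i')$. The true law of $U_i$ is $e^{h(x)}\hat\mu(du)$. For a function $g$ of $x$, define $\partial_jg(u)=g(x)-g(x^{\{j\}})$.

\subsection{A simple example}

Take $p=1$ and $X_i=\pm1$. Let $\hat P$ be uniform and $X_i'=-X_i$. If the true mean $\theta$ is of order $n^{-1/2}$, a swap has log-likelihood ratio about $2\theta D$, where $D=\sum_iX_i$. This is not small. Now choose at random $|D|$ rows with the majority sign and reset their knockoffs to the original values. The other rows sum to zero, so swapping them has no effect on the likelihood, whatever $\theta$ is. Only about $\sqrt n$ rows are lost.

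With dependent variables, many overlapping sums must be balanced, and two difficulties appear. Resetting $\sqrt n$ rows for the sake of one sum disturbs the others by about $n^{1/4}$. Moreover, the choice of rows depends on the data, so it may itself reveal whether a swap took place. We resolve both by basing the choice on noisy sums. The noise is large enough to hide disturbances of size $n^{1/4}$, and small enough to cancel most of an imbalance of size $n^{1/2}$.

\subsection{The algorithm}

We are given finitely many \emph{features} $\phi_k$ with values in $[-1,1]$, where $\phi_k(x)$ depends only on the coordinates in $C_k\subseteq[p]$. For nonempty $S\subseteq C_k$, let
\[
\phi_{k,S}(u)=2^{-|C_k|}\sum_{E\subseteq C_k}(-1)^{|E\cap S|}\phi_k(x^E).
\]
These are the Walsh components of $\phi_k$ with respect to swaps. They are bounded by one and satisfy
\begin{equation}\label{eq:walsh}
\phi_{k,S}(u^E)=(-1)^{|E\cap S|}\phi_{k,S}(u)\quad(E\subseteq[p]),\qquad
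\partial_j\phi_k=2\sum_{S:\,j\in S\subseteq C_k}\phi_{k,S}.
\end{equation}
Write $\phi_S$ for the vector $(\phi_{k,S})_{k:\,S\subseteq C_k}$, and put $\tau=n^{5/12}$.

\medskip
\noindent\textbf{Algorithm 1} (Rebalancing).
\begin{enumerate}
\item For each nonempty $S$ contained in some $C_k$, \textbf{diagonalize} $\Omega_S=n^{-1}\sum_i\phi_S(U_i)\phi_S(U_i)^\top$. Each pair $(\lambda,w)$ in an orthonormal eigenbasis defines a \emph{contrast} $a$, with $S_a=S$. Set $v_a=\lambda^{-1/2}w^\top\phi_S$ if $\lambda\ge n^{-1/6}$, and $v_a=0$ otherwise.
\item For each contrast, \textbf{compute} $D_a=\sum_iv_a(U_i)$ and $T_a=D_a+\xi_a$. The $\xi_a$ are independent, with density $(2\tau)^{-1}e^{-|\xi|/\tau}$.
\item For each row and contrast, independently \textbf{sample} $B_{ia}\in\{0,1\}$ with
\[
\PP[B_{ia}=0]=\exp\big\{-2\,(T_av_a(U_i))_+/n\big\}.
\]
\item Let $\cA_j=\{a:j\in S_a\}$ and $R_j=\{i:B_{ia}=1\text{ for some }a\in\cA_j\}$. \textbf{Return} $\tilde X_{ij}=X_{ij}$ if $i\in R_j$, and $\tilde X_{ij}=X'_{ij}$ otherwise.
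\end{enumerate}

By \eqref{eq:walsh}, $\Omega_S$ does not change when entries of any rows are swapped. We choose eigenvectors by a fixed measurable rule, so the functions $v_a$ do not change either. The form of the probability in step 3 makes the effect of a swap explicit.

\begin{prop}[Likelihood ratio of a swap]\label{prop:swap}
Let $j$ be null and $\omega=(U,T,B,\mathbf Y)$. Let $\Phi_j$ exchange $X_{ij}$ and $X'_{ij}$ for all $i\notin R_j$ and fix everything else. Then $\Phi_j$ satisfies the assumptions of Lemma~\ref{lem:fdr}. With $\kappa_a=\sum_{i\notin R_j}v_a(U_i)$,
\begin{equation}\label{eq:Lambda}
\Lambda_j=\sum_{i\notin R_j}\partial_jh(U_i)+\sum_{a\in\cA_j}\frac{|\xi_a+2\kappa_a|-|\xi_a|}{\tau}-\frac2n\sum_{a\in\cA_j}T_a\kappa_a .
\end{equation}
\end{prop}

\begin{proof}
The set $R_j$ depends only on $B$, so $\Phi_j$ is an involution. It exchanges the $j$th columns of $\bX$ and $\tilde\bX$, which coincide on $R_j$, and it fixes the other columns. Take as reference measure the product of $\hat\mu(du_i)F(dy_i\mid x_{i,-j})$ over the rows, Lebesgue measure for $T$, and counting measure for $B$. Here $F$ is the conditional law of the response, which does not involve $x_{ij}$ because $j$ is null. This measure is preserved by $\Phi_j$, and the density of $\omega$ is
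\[
\prod_ie^{h(X_i)}\ \prod_a\frac{e^{-|T_a-D_a|/\tau}}{2\tau}\ \prod_{i,a}\PP[B_{ia}\mid U,T].
\]
The first product gives the first term of \eqref{eq:Lambda}. The map $\Phi_j$ changes the sign of $v_a(U_i)$ when $a\in\cA_j$ and $i\notin R_j$, and fixes it otherwise. For $a\in\cA_j$ it thus sends $T_a-D_a=\xi_a$ to $\xi_a+2\kappa_a$, which gives the second term. Finally, $B_{ia}=0$ for all the affected pairs $(i,a)$, and $(z)_+-(-z)_+=z$. This gives the third term.
\end{proof}

The resets are designed so that $\kappa_a\approx-\xi_a$. The second term of \eqref{eq:Lambda} then nearly vanishes, by the symmetry of the noise. The third is small because $\tau\ll\sqrt n$. In the first, the part of $\partial_jh$ spanned by the features has been cancelled.

\subsection{False discovery rate control}

\begin{cond}\label{cond}
There are numbers $A,H,\zeta$ with $\sqrt L\le A\le H$ and $L\le H\le n^{1/48}$ such that, for every $j$:
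\begin{enumerate}
\item[(i)] $\sum_{k:\,j\in C_k}2^{|C_k|}\le H$;
\item[(ii)] $\sup_u|\partial_jh(u)|\le A/\sqrt n$;
\item[(iii)] $\sup_u|\partial_jh(u)-\sum_k\beta_k\partial_j\phi_k(u)|\le\zeta/\sqrt n$ for some $\beta$, which may depend on $j$, with $\|\beta\|_1\le H/\sqrt n$.
\end{enumerate}
\end{cond}

Here $A$ measures the estimation error, $\zeta$ its unexplained part, and $H$ the local complexity of the features. The algorithm does not use these numbers. Given the feature values, it runs in time $O(npH^2)$.

\begin{theorem}[Validity of rebalanced knockoffs]\label{thm:main}
There is an absolute constant $C$ such that, under Condition~\ref{cond}, for every conditional law of the response and every knockoff statistic,
\[
\FDR\le\alpha+C\big(A\zeta+H^4n^{-1/12}\big).
\]
Moreover, with probability at least $1-C/n$, every column has at most $CH^3\sqrt n$ reset entries.
\end{theorem}

The proof is in Appendix~\ref{app:main}. Without rebalancing, the same reasoning gives an error term of order $A^2$, which is useless. The theorem allows $A\to\infty$, so the working law can be learned from far fewer than $n$ rows.

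From now on the sample has $n+N$ rows. We fit $\hat P$ on $N$ \emph{pilot} rows and apply Algorithm 1 to the other $n$. As in the data recycling of \cite{BC19}, the pilot rows receive $\tilde X_i=X_i$ and remain available to the statistic. Theorem~\ref{thm:main} applies conditionally on them.

\begin{cor}[Smooth graphical models]\label{cor:param}
Suppose $P$ has density proportional to $\exp\sum_k\psi_k(x_{C_k};\theta_k)$, with each $\theta_k$ in a convex set. Assume that the following are bounded by a constant: $|C_k|$, the dimension of $\theta_k$, the number of sets $C_k$ containing any given variable, and the first two derivatives of $\psi_k$ in $\theta_k$. Let $N=\lceil n^{0.99}\rceil$ and $L\le n^{0.01}$, and suppose that $\max_k\|\hat\theta_k-\theta_k\|=O(\sqrt{L/N})$ with probability $1-O(1/n)$. Use any exact sampler for the fitted law, and take as features the rescaled components of $\nabla\psi_k(\cdot\,;\hat\theta_k)$. Then $\FDR\le\alpha+O(n^{-1/25})$ for every response and statistic, and $O(n^{0.53})$ entries per column are reset, with probability $1-O(1/n)$.
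\end{cor}

\begin{proof}
Normalizing constants cancel in $\partial_jh$. By Taylor's theorem, Condition~\ref{cond} holds for large $n$ with $A$ and $H$ of order $n^{0.01}$ and $\zeta=O(\sqrt n\,L/N)=O(n^{-0.48})$.
\end{proof}

This covers Markov random fields and Bayesian networks, discrete or continuous, whether or not they form an exponential family.

\section{Knockoffs for unknown hidden Markov models}

\subsection{Hidden Markov models}

Let $\cX$ be a finite alphabet with at least two symbols. A latent Markov chain $Z_1,\dots,Z_p$ on $K$ states has initial law $q_1$ and transitions $Q_t(z'\mid z)$. Given the chain, the symbols $X_t$ are independent with laws $f_t(\cdot\mid Z_t)$. All parameters may vary with the position $t$. We call the model \emph{$(K,\ell,\delta,\sigma)$-regular} if $p>2\ell$ and:
\begin{itemize}
\item all initial, transition and emission probabilities are at least $\delta>0$;
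\item for $\ell\le t\le p-\ell$, the matrix of joint probabilities of $X_{t-\ell+1:t}$ and $X_{t+1:t+\ell}$ has $K$th largest singular value at least $\sigma>0$.
\end{itemize}
The second requirement is the rank condition familiar from spectral learning \cite{HKZ}. It says that all $K$ states leave a trace in nearby markers. It allows $K$ to exceed $|\cX|$, as happens in the genotype model of \cite{SS} used in \cite{SSC}. We call the model \emph{separated} if, in addition, the $K$ emission laws at each position are at distance at least $\sigma$ from one another.

\subsection{Generating knockoffs}

\noindent\textbf{Algorithm 2} (Knockoffs for an unknown HMM).
\begin{enumerate}
\item \textbf{Fit} to the pilot rows a $K$-state HMM $\hat P$ with all probabilities at least $\delta$. Choose it to minimize, up to $O(1/N)$, the largest difference between fitted and empirical probabilities of patterns on $2\ell+1$ consecutive positions.
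\item \textbf{Sample} $X_i'$ for each other row by Algorithm 3 of \cite{SSC}, using $\hat P$. That is, draw the latent chain given $X_i$, draw a knockoff of this chain, and emit new symbols from it.
\item \textbf{Rebalance} by Algorithm 1. The features are the indicators of all patterns on the windows $[t-m,t+m]\cap[p]$, where $m=\lfloor\log n/(400\log(2|\cX|))\rfloor$.
\end{enumerate}

Step 2 is exact for $\hat P$ by Theorem 1 of \cite{SSC}. Step 1 takes time $pN^{O(1)}$ by dynamic programming (Appendix~\ref{app:hmm}). It may be replaced by any fit with probabilities at least $\delta$ whose window probabilities are accurate to $O(\sqrt{L/N})$.

\begin{theorem}[Knockoffs for an unknown HMM]\label{thm:hmm}
Fix $|\cX|,K,\ell,\delta,\sigma$. There are $c\in(0,1/400]$ and $C<\infty$, depending only on these, such that the following holds whenever $N=\lceil n^{1-c}\rceil$, $\log(np)\le n^c$ and $P$ is $(K,\ell,\delta,\sigma)$-regular.
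\begin{enumerate}
\item[(a)] For every conditional law of the response and every knockoff statistic, Algorithm 2 gives
\[
\FDR\le\alpha+Cn^{-c}.
\]
\item[(b)] Suppose $P$ is also separated. Let $\bX^*$ be the knockoffs of \cite{SSC} for the true parameters. There is a coupling such that, with probability at least $1-C/n$, every column at distance at least $C\log^2n$ from both ends has $\tilde X_{ij}=X^*_{ij}$ in all but $Cn^{0.53}$ of the $n$ non-pilot rows.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:hmm}. The likelihood of an HMM involves all positions at once, so Corollary~\ref{cor:param} does not apply. The key fact is that the dependence of $\partial_jh$ on positions at distance $m$ is bounded by the \emph{product} of the estimation error and a factor exponentially small in $m$. A window of logarithmic length therefore gains a power of $n$, and this pays for the small pilot sample.

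Part (b) carries over to the statistic that is most used in practice.

\begin{cor}[Agreement with the oracle Lasso]\label{cor:lasso}
In the setting of Theorem~\ref{thm:hmm}(b), let $\cX\subset\mathbb R$ and $Y_i=X_i^\top\beta+\varepsilon_i$, with independent standard Gaussian noise and at most $n^{1/5}$ nonzero coefficients. On the non-pilot rows, fit the Lasso with penalty $\lambda=C_0\sqrt{L/n}$, for a large constant $C_0$, once with $\tilde\bX$ and once with $\bX^*$. Omit the knockoffs of the end columns excluded in (b). Let $W_j$ and $W_j^*$ be the differences between the absolute coefficients of variable $j$ and of its knockoff in the two fits. Then $\max_j|W_j-W_j^*|=O(n^{-0.51})$ with probability $1-O(1/n)$.
\end{cor}

The difference is thus of smaller order than the sampling error of a regression coefficient.

\subsection{The need for the rank condition}

If the model has more states than the data reveal, the spare states can carry dependence that no sample of size $n$ detects. The next result shows that valid knockoffs must then be nearly trivial. Its proof, in Appendix~\ref{app:rank}, hides a parity function in the chain, as in \cite{MR}.

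\begin{prop}[Failure without the rank condition]\label{prop:rank}
Let $p=\lceil1/\alpha\rceil(\lceil20\log_2n\rceil+1)$. Consider any generator that maps a binary $n\times p$ matrix $\bX$ to $\tilde\bX$ without seeing the responses. Suppose that, when the entries of $\bX$ are independent fair coins, it changes at least $k_n$ entries of every column with probability tending to one, where $k_n\log n/n\to\infty$. Then there are four-state HMMs with all probabilities at least $1/800$, responses, and knockoff statistics for which $\FDR\to1$.
\end{prop}

\section{Discussion}

For regular HMMs and smooth graphical models, the covariate parameters need not be known. They can be learned from a negligible part of the sample, and the resulting error can be cancelled by changing a negligible part of the knockoffs. Several questions remain.
\begin{itemize}
\item \textbf{Practical performance.} We have not tested the method on data. Pattern indicators are convenient for the proof, but the scores of the fitted model would give a much smaller set of features. The noise level also deserves tuning.
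\item \textbf{Local complexity.} Our bound is exponential in the number of variables entering one feature. We do not know how much of this is necessary for slowly mixing chains.
\item \textbf{Misspecification.} Theorem~\ref{thm:main} does not require $P$ to belong to the fitted family, only that the discrepancy be small and mostly local. Long-range dependence due to population structure is not covered.
\item \textbf{Fitting on all rows.} The pilot rows make $\hat P$ independent of the rows being rebalanced. It would be interesting to dispense with this split.
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{BC15} R. F. Barber and E. J. Cand\`es. Controlling the false discovery rate via knockoffs. \emph{Ann. Statist.} 43, 2015.
\bibitem{CFJL} E. Cand\`es, Y. Fan, L. Janson and J. Lv. Panning for gold: model-X knockoffs for high dimensional controlled variable selection. \emph{J. R. Stat. Soc. B} 80, 2018.
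\bibitem{SSC} M. Sesia, C. Sabatti and E. J. Cand\`es. Gene hunting with knockoffs for hidden Markov models. arXiv:1706.04677, 2017. Published version in \emph{Biometrika} 106, 2019. Numbering refers to the 2017 version.
\bibitem{KZoom} M. Sesia, E. Katsevich, S. Bates, E. Cand\`es and C. Sabatti. Multi-resolution localization of causal variants across the genome. \emph{Nat. Commun.} 11, 2020.
\bibitem{BCS} R. F. Barber, E. J. Cand\`es and R. J. Samworth. Robust inference with knockoffs. \emph{Ann. Statist.} 48, 2020.
\bibitem{HJ} D. Huang and L. Janson. Relaxing the assumptions of knockoffs by conditioning. \emph{Ann. Statist.} 48, 2020.
\bibitem{ARK} Y. Fan, L. Gao and J. Lv. ARK: robust knockoffs inference with coupling. arXiv:2307.04400.
\bibitem{FGLX} Y. Fan, L. Gao, J. Lv and X. Xu. Asymptotic FDR control with model-X knockoffs: is moments matching sufficient? arXiv:2502.05969.
\bibitem{Niu} Z. Niu, A. Chakraborty, O. Dukes and E. Katsevich. Reconciling model-X and doubly robust approaches to conditional independence testing. arXiv:2211.14698.
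\bibitem{BJ} R. F. Barber and L. Janson. Testing goodness-of-fit and conditional independence with approximate co-sufficient sampling. \emph{Ann. Statist.} 50, 2022.
\bibitem{ZB} W. Zhu and R. F. Barber. Approximate co-sufficient sampling with regularization. arXiv:2309.08063.
\bibitem{XH} J. Xie and D. Huang. A generalized framework for approximate co-sufficient sampling. arXiv:2506.12334.
\bibitem{BBBJ} R. Bhaduri, A. Bhattacharyya, R. F. Barber and L. Janson. Conditioning on posterior samples for flexible frequentist goodness-of-fit testing. arXiv:2511.05281.
\bibitem{DMNS} C. Dwork, F. McSherry, K. Nissim and A. Smith. Calibrating noise to sensitivity in private data analysis. \emph{Theory of Cryptography Conference}, 2006.
\bibitem{Metro} S. Bates, E. Cand\`es, L. Janson and W. Wang. Metropolized knockoff sampling. \emph{J. Amer. Statist. Assoc.} 116, 2021.
\bibitem{BC19} R. F. Barber and E. J. Cand\`es. A knockoff filter for high-dimensional selective inference. \emph{Ann. Statist.} 47, 2019.
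\bibitem{HKZ} D. Hsu, S. Kakade and T. Zhang. A spectral algorithm for learning hidden Markov models. \emph{J. Comput. System Sci.} 78, 2012.
\bibitem{SS} P. Scheet and M. Stephens. A fast and flexible statistical model for large-scale population genotype data. \emph{Am. J. Hum. Genet.} 78, 2006.
\bibitem{MR} E. Mossel and S. Roch. Learning nonsingular phylogenies and hidden Markov models. \emph{Ann. Appl. Probab.} 16, 2006.
\bibitem{Birk} G. Birkhoff. Extensions of Jentzsch's theorem. \emph{Trans. Amer. Math. Soc.} 85, 1957.
\bibitem{BFG} X. Bressaud, R. Fern\'andez and A. Galves. Speed of $\bar d$-convergence for Markov approximations of chains with complete connections. \emph{Stochastic Process. Appl.} 80, 1999.
\end{thebibliography}

\appendix
\section*{Appendices}

\section{The filter and exact knockoffs}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:fdr}]
Let $t_j$ be the threshold computed after replacing $W_j$ by $|W_j|$, and let $M_j=1+\#\{k\ne j:W_k\le-t_j\}$. Both are invariant under $\Phi_j$. If $W_j\ge\hat t$, then $t_j=\hat t$. The false discovery proportion is therefore at most $\alpha\sum_{j\in\mathcal H_0}\ind\{W_j\ge t_j\}/M_j$. Changing variables by $\Phi_j$ gives
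\[
\E\big[\ind\{\Lambda_j\le\epsilon,\ W_j\ge t_j\}/M_j\big]\le e^\epsilon\,\E\big[\ind\{W_j\le-t_j\}/M_j\big].
\]
It remains to show that $\sum_{j\in I}1/M_j\le1$, where $I=\{j:W_j\le-t_j\}$. Let $j,k\in I$ with $t_j\le t_k$. Both $W_j$ and $W_k$ are at most $-t_j$, so the counts defining $t_j$ and $t_k$ agree at the value $t_j$. Hence $t_k=t_j$. It follows that $M_j\ge|I|$ for all $j\in I$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
The probability of a sequence $x$ is the linear form
\[
\lambda_x=\theta_1\PP[x\mid Z_1=1]+\theta_2\PP[x\mid Z_1=2],\qquad(\theta_1,\theta_2)=(\theta,1-\theta).
\]
For $x\ne y$, proportionality of $\lambda_x$ and $\lambda_y$ is a polynomial equation in the other parameters. It fails for identity transitions and generic emissions. So, for almost all values, no two of these forms are proportional.

The probability that $(X_1,\tilde X_1)=u=(x,x')$ is a homogeneous polynomial $F_u(\theta_1,\theta_2)$ of degree $n$, and it is divisible by $\lambda_x$. Exchangeability gives $F_u=F_{u^E}$ on an interval, and hence identically. If $x$ and $x'$ differ in $d$ coordinates, then $F_u$ is divisible by $2^d$ non-proportional forms $\lambda_{x^E}$. Thus either $F_u=0$ or $2^d\le n$.
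\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Fix $j$, and put $f=\partial_jh$ and $b=\sqrt H\,n^{1/12}$. By (i), $|\cA_j|\le H$, and each vector $\phi_S$ has at most $H$ components. Hence $\|v_a\|_\infty\le b$. All constants are absolute. Each probabilistic estimate below holds with probability at least $1-2(np)^{-3}$. We use $O(H^2)$ of them for each $j$, so they all hold together, for all $j$, with probability $1-O(1/n)$.

\medskip
\noindent\textbf{Step 1: conditioning.}
Let $J$ consist of $j$ and all the sets $C_k$ that contain it, so that $|J|\le H$. Let $\bar U_i$ be $U_i$ with each pair of entries in $J$ sorted in a fixed measurable order. Condition on $\bar U=(\bar U_1,\dots,\bar U_n)$. This fixes the functions $v_a$. The rows remain independent, and $U_i=\bar U_i^E$ for a random $E\subseteq J$ with weights proportional to $\exp h(\bar X_i^E)$. By (ii), these weights are within a factor $e^{\pm H^2/\sqrt n}$ of uniform. The weights of $E$ and $E\triangle\{j\}$ are within a factor $e^{\pm A/\sqrt n}$ of each other. Define
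\[
\langle g,g'\rangle=\frac1n\sum_{i=1}^n2^{-|J|}\sum_{E\subseteq J}g(\bar U_i^E)\,g'(\bar U_i^E),\qquad\|g\|^2=\langle g,g\rangle .
\]
The nonzero $v_a$ with $a\in\cA_j$ are orthonormal for this product. For different sets $S_a$ this follows from \eqref{eq:walsh}, and for equal sets from step 1 of the algorithm.

Let $g$ be a function determined by $\bar U$. The conditional mean of $\sum_ig(U_i)$ is $n\langle g,1\rangle+O(H^2\sqrt n\,\|g\|)$, and its variance is $O(n\|g\|^2)$. Call $g$ \emph{odd} if $g(u^{\{j\}})=-g(u)$. In that case $\langle g,1\rangle=0$, and pairing $E$ with $E\triangle\{j\}$ shows that the mean is $O(A\sqrt n\,\|g\|)$. Since $\sqrt L\le A$ and $L\le H$, Bernstein's inequality gives
\begin{align}
\sum_ig(U_i)&=n\langle g,1\rangle+O\big(H^2\sqrt n\,\|g\|+H\|g\|_\infty\big),\label{eq:conc}\\
\sum_ig(U_i)&=O\big(A\sqrt n\,\|g\|+H\|g\|_\infty\big)\qquad\text{if $g$ is odd}.\label{eq:odd}
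\end{align}

\noindent\textbf{Step 2: the number of resets.}
For $a\in\cA_j$ the function $v_a$ is odd. By \eqref{eq:odd} and the Laplace tail bound,
\begin{equation}\label{eq:T}
|\xi_a|=O(H\tau),\qquad|T_a|=O(H^2\sqrt n).
\end{equation}
Given $(U,T)$, the events $\{i\in R_j\}$ are independent, with probabilities $1-e^{-\nu_i}$, where
\[
\nu_i=\frac2n\sum_{a\in\cA_j}\big(T_av_a(U_i)\big)_+=\frac1n\sum_{a\in\cA_j}\big(T_av_a(U_i)+|T_a|\,|v_a(U_i)|\big).
\]
Since $\sum_i|v_a(U_i)|\le n$, we have $\sum_i\nu_i=O(H^3\sqrt n)$. Also $\max_i\nu_i=O(H^3b/\sqrt n)$, so $\sum_i\nu_i^2=O(H^6b)$. Bernstein's inequality gives $|R_j|=O(H^3\sqrt n)$, which is the second claim of the theorem.

\medskip
\noindent\textbf{Step 3: what the resets remove.}
Let $g$ be $f$ or one of the $v_a$ with $a\in\cA_j$. It is odd. Bernstein's inequality given $(U,T)$, together with $|1-e^{-\nu}-\nu|\le\nu^2$, yields
\[
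\sum_{i\in R_j}g(U_i)=\sum_i\nu_ig(U_i)+O\big(\|g\|_\infty(H^2n^{1/4}+H^6b)\big).
\]
Apply \eqref{eq:conc} to $v_ag$ and to the odd function $|v_a|g$. Both have norm at most $\|g\|_\infty$ and supremum at most $b\|g\|_\infty$. Using \eqref{eq:T}, we obtain
\[
\sum_i\nu_ig(U_i)=\sum_{a\in\cA_j}T_a\langle g,v_a\rangle+O(H^5\|g\|_\infty).
\]
As $H\le n^{1/48}$, both $H^5$ and $H^6b$ are at most $H^2n^{1/4}$. Therefore
\begin{equation}\label{eq:remove}
\sum_{i\in R_j}g(U_i)=\sum_{a\in\cA_j}T_a\langle g,v_a\rangle+O\big(H^2n^{1/4}\|g\|_\infty\big).
\end{equation}

\noindent\textbf{Step 4: the last two terms of \eqref{eq:Lambda}.}
Contrasts with $v_a=0$ contribute nothing. For the others, \eqref{eq:remove} with $g=v_a$ gives
\[
\kappa_a=D_a-T_a+O(bH^2n^{1/4})=-\xi_a+O(H^{5/2}n^{1/3}).
\]
Since $\big||\xi+2\kappa|-|\xi|\big|\le2|\xi+\kappa|$, the second term of \eqref{eq:Lambda} is
\[
O(H^{7/2}n^{1/3}/\tau)=O(H^{7/2}n^{-1/12}).
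\]
We also have $\kappa_a=O(H\tau)$. By \eqref{eq:T}, the third term is $O(H^4\tau/\sqrt n)=O(H^4n^{-1/12})$.

\medskip
\noindent\textbf{Step 5: the first term.}
Let $r=f-\sum_{a\in\cA_j}\langle f,v_a\rangle v_a$, which is odd. We have $|\langle f,v_a\rangle|\le\|f\|_\infty\le H/\sqrt n$. Substituting $T_a=D_a+\xi_a$ into \eqref{eq:remove} with $g=f$ gives
\[
\sum_{i\notin R_j}f(U_i)=\sum_ir(U_i)-\sum_{a\in\cA_j}\xi_a\langle f,v_a\rangle+O(H^3n^{-1/4})=\sum_ir(U_i)+O(H^3n^{-1/12}).
\]
The norm $\|r\|$ is the distance from $f$ to the span of the $v_a$, $a\in\cA_j$. For $j\in S\subseteq C_k$, expand $\phi_{k,S}$ in the eigenbasis of $\Omega_S$. The discarded part has squared norm $\sum_{\lambda<n^{-1/6}}\lambda w_k^2\le n^{-1/6}$. These parts are orthogonal for different $S$. By \eqref{eq:walsh}, $\partial_j\phi_k$ is thus within $2\sqrt H\,n^{-1/12}$ of the span. Condition (iii) now gives
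\[
\sqrt n\,\|r\|\le\zeta+2H^{3/2}n^{-1/12}.
\]
Also $\|r\|_\infty\le(1+Hb)H/\sqrt n$. By \eqref{eq:odd}, $\sum_ir(U_i)=O(A\zeta+H^4n^{-1/12})$.

We have shown that $\max_{j\in\mathcal H_0}\Lambda_j\le\epsilon$ with probability $1-O(1/n)$, for some $\epsilon=O(A\zeta+H^4n^{-1/12})$. If $\epsilon\le1$, Lemma~\ref{lem:fdr} gives $\FDR\le\alpha+2\epsilon+O(1/n)$. Otherwise the claimed bound is trivial. \qed

\section{Proofs for hidden Markov models}\label{app:hmm}

Constants now depend on $|\cX|,K,\ell,\delta,\sigma$. We may assume that $n$ is large. Put $\eta=\sqrt{L/N}$.

For positive vectors, let $d(v,w)=\log\max_{z,z'}v(z)w(z')/\{v(z')w(z)\}$ be Hilbert's projective distance. It is unchanged by coordinatewise inversion, and by coordinatewise multiplication with a positive vector. We use Birkhoff's theorem \cite{Birk}: if the entries of a matrix $M$ lie between two positive constants, then $d(Mv,Mw)\le\min\{C,\rho\,d(v,w)\}$, where $C$ and $\rho<1$ depend only on those constants.

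\subsection{The fitted model}

By Hoeffding's inequality, with probability at least $1-1/n$, all empirical window probabilities are within $O(\eta)$ of the truth. Since $P$ is a candidate in step 1 of Algorithm 2, the window probabilities of $\hat P$ and $P$ then differ by $O(\eta)$. We condition on such a pilot sample.

To compute the fit, restrict all probability vectors to a net of mesh $1/N$. The law of a window is determined by its own parameters and by the law of its first hidden state. Take these, with the latter rounded to a net of the same mesh, as the state of a dynamic program that moves along the chain and minimizes the largest discrepancy. Each transition contracts total variation by a factor $1-\delta$, so the accumulated rounding error is $O(1/N)$. The program has $N^{O(1)}$ states per position.

\subsection{Comparing the two models}

We use the change of basis that underlies spectral learning \cite{HKZ}. For $\ell\le t\le p-\ell$, define the matrices
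\[
F_t(y,z)=\PP[X_{t-\ell+1:t}=y,\ Z_t=z],\qquad G_t(z,y)=\PP[X_{t+1:t+\ell}=y\mid Z_t=z].
\]
Regard $Q_t$ as a stochastic matrix. For a symbol $s$, put $\Delta_t(s)=\operatorname{diag}f_t(s\mid\cdot)$ and $M_t(s)=Q_t\Delta_t(s)$. Hats denote the same objects for $\hat P$. Closeness of the window probabilities gives
\begin{equation}\label{eq:windows}
F_tG_t=\hat F_t\hat G_t+O(\eta),\qquad F_{t-1}M_t(s)G_t=\hat F_{t-1}\hat M_t(s)\hat G_t+O(\eta),
\end{equation}
the second for $\ell<t\le p-\ell$. By the rank condition, $F_t,G_t,\hat F_t,\hat G_t$ have rank $K$ and bounded pseudoinverses.

Let $\Gamma_t=G_t\hat G_t^+$. The first identity in \eqref{eq:windows} gives $F_t\Gamma_t=\hat F_t+O(\eta)$, so $\Gamma_t$ and $\Gamma_t^{-1}$ are bounded. Substituting back and multiplying by $F_t^+$ gives $G_t=\Gamma_t\hat G_t+O(\eta)$. Insert these two relations into the second identity, and multiply by $\hat F_{t-1}^+$ and $\hat G_t^+$. Altogether,
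\begin{equation}\label{eq:gauge}
F_t\Gamma_t=\hat F_t+O(\eta),\qquad\Gamma_t^{-1}G_t=\hat G_t+O(\eta),\qquad\Gamma_{t-1}^{-1}M_t(s)\Gamma_t=\hat M_t(s)+O(\eta).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:hmm}(a)}

The probability of a sequence is the matrix product
\[
P(x)=F_\ell(x_{1:\ell},\cdot)\,M_{\ell+1}(x_{\ell+1})\cdots M_{p-\ell}(x_{p-\ell})\,G_{p-\ell}(\cdot,x_{p-\ell+1:p}).
\]
Insert $\Gamma_t\Gamma_t^{-1}$ between consecutive factors, and index the factors by $t=\ell,\dots,p-\ell+1$. By \eqref{eq:gauge}, each new factor is within $O(\eta)$ of the corresponding factor of $\hat P(x)$. The entries of the latter lie between two positive constants, so the same is true of the former.

Interpolate linearly between the two lists of factors, with parameter $\vartheta\in[0,1]$, and call the product $P_\vartheta(x)$. It is a sum of positive weights over latent paths. The derivative of $\log P_\vartheta(x)$ is a sum over $t$. Its $t$th term is the expectation, under the normalized path weights, of the logarithmic derivative of the entry used in the $t$th factor. That logarithmic derivative is $O(\eta)$. Integrating over $\vartheta$ gives
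\[
h=\sum_th_t,\qquad\|h_t\|_\infty=O(\eta).
\]
The law of the latent states adjacent to factor $t$ is determined by that factor and by the products to its left and right. By Birkhoff's theorem, factors at distance more than $d$ change these products by $O(\rho^d)$ in projective distance. Hence
\begin{equation}\label{eq:local}
|h_t(x)-h_t(y)|=O(\eta\rho^d)\quad\text{if $x$ and $y$ agree on }[t-d,t+d]\cap[p].
\end{equation}
In particular, $|\partial_jh_t|=O(\eta\rho^{|t-j|})$, and so $|\partial_jh|=O(\eta)$.

Let $h_t^m$ be $h_t$ with all symbols outside $[t-m,t+m]$ replaced by a fixed symbol. It is a combination of our features with coefficients $O(\eta)$. Apply \eqref{eq:local} for $|t-j|\le m$, and the bound on $\partial_jh_t$ for the other $t$. This gives
\[
\Big|\partial_jh-\sum_{|t-j|\le m}\partial_jh_t^m\Big|=O(m\eta\rho^m).
\]
Each variable belongs to at most $(2m+1)|\cX|^{2m+1}$ features, each of which involves at most $2m+1$ variables. By the choice of $m$, we have $(2|\cX|)^{2m}\le n^{1/200}$ and $\rho^m=O(n^{-\gamma})$ for some $\gamma>0$. Take $c=\min(\gamma/4,1/400)$, so that $\sqrt n\,\eta\le n^c$. Then Condition~\ref{cond} holds with
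\[
A=O(n^c),\qquad\zeta=O(n^{c-\gamma}\log n),\qquad H=O(n^{1/200+c}\log n)=O(n^{1/100}).
\]
Theorem~\ref{thm:main} gives $\FDR\le\alpha+O(n^{-2c}\log n+n^{-1/25})$, which proves (a). It also bounds the number of resets per column by $O(n^{0.53})$. \qed

\subsection{Proof of Theorem~\ref{thm:hmm}(b)}

\noindent\textbf{The parameters are close.}
Let $\ell<t\le p-\ell$. Since $G_{t-1}$ is $Q_t$ times a bounded matrix, $Q_t^{-1}$ is bounded. Summing the last relation in \eqref{eq:gauge} over $s$ gives $\Gamma_{t-1}^{-1}Q_t\Gamma_t=\hat Q_t+O(\eta)$. Multiplying that relation by the inverse of this one gives $\Gamma_t^{-1}\Delta_t(s)\Gamma_t=\hat\Delta_t(s)+O(\eta)$. Equivalently,
\[
\Gamma_t(z,z')\big\{f_t(s\mid z)-\hat f_t(s\mid z')\big\}=O(\eta)\qquad\text{for all }z,z',s.
\]
By separation, all entries in a column of $\Gamma_t$, except possibly one, are $O(\eta)$. Since $\Gamma_t^{-1}$ is bounded, the exceptional entries lie in distinct rows. The rows of $G_t$ and $\hat G_t$ sum to one, so those of $\Gamma_t$ sum to $1+O(\eta)$. Thus $\Gamma_t$ is within $O(\eta)$ of a permutation matrix. We relabel the fitted states at each position, which does not affect the sampler. Then $\hat Q_t=Q_t+O(\eta)$ and $\hat f_t=f_t+O(\eta)$ for $\ell+1<t\le p-\ell$.

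\medskip
\noindent\textbf{The samplers are close.}
Fix a row $x$. The sampler of \cite{SSC} can be run from left to right. At step $t$ it draws $Z_{t+1}$, then the latent knockoff $\tilde Z_t$, and then a symbol from $f_t(\cdot\mid\tilde Z_t)$. Away from the ends, the first two laws are proportional, as functions of $z$, to
\[
Q_{t+1}(z\mid Z_t)f_{t+1}(x_{t+1}\mid z)\,\PP[x_{t+2:p}\mid Z_{t+1}=z]
\quad\text{and}\quad
\frac{Q_t(z\mid Z_{t-1})Q_t(z\mid\tilde Z_{t-1})Q_{t+1}(Z_{t+1}\mid z)}{\cN_{t-1}(z)}.
\]
Here, by Proposition 1 of \cite{SSC},
\[
\cN_t(z')=\sum_z\frac{Q_t(z\mid Z_{t-1})Q_t(z\mid\tilde Z_{t-1})Q_{t+1}(z'\mid z)}{\cN_{t-1}(z)}.
\]
The recursion for $\cN_t$ and the backward recursion for $\PP[x_{t+2:p}\mid Z_{t+1}]$ both contract projective distance by a factor $\rho$. Changing the parameters by $O(\eta)$ perturbs one step of either recursion by $O(\eta)$.

Run the sampler under both models, coupling each step maximally as in \cite{BFG}. Let $d_0=\lceil C_1\log n\rceil$, and consider positions at distance at least $2d_0$ from the ends. The preceding remarks give two facts.
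\begin{itemize}
\item Whatever the past, a step agrees with probability at least a constant $c_1>0$, since all the conditional probabilities are bounded below.
\item If the last $d\le d_0$ steps agreed, the next one disagrees with probability $O(\eta+\rho^d)$.
\end{itemize}
Use the first fact for a large fixed number of steps, and the second thereafter. It follows that any $d_0$ consecutive steps all agree with probability at least a constant $c_2>0$, whatever the past. Choose $C_1$ so that $\rho^{d_0}$ and $(1-c_2)^{d_0}$ are at most $1/n$.

Divide the $d_0^2$ steps before position $j$ into $d_0$ stretches of length $d_0$. With probability at least $1-1/n$, the runs agree throughout one stretch. After that, the first disagreement occurs with probability $O(\eta)$ per step. Hence
\[
\PP[X'_{ij}\ne X^*_{ij}]=O(\eta\log^2n)
\]
for $j$ at distance at least $C\log^2n$ from the ends. The rows are independent, and $n\eta\le n^{1/2+c}$. By Bernstein's inequality, with probability $1-O(1/n)$, each such column has $O(n^{0.53})$ disagreements. Adding the resets proves (b). \qed

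\subsection{Proof of Corollary~\ref{cor:lasso}}

Let $V$ and $V^*$ be the two augmented designs. They differ in at most $k=O(n^{0.53})$ entries per column. Put $\Sigma_n=V^\top V/n$, $\Sigma_n^*=V^{*\top}V^*/n$ and $\Sigma=\E\Sigma_n^*$. Given the two latent chains, the entries of a row of $V^*$ are independent, with variances bounded below. So the smallest eigenvalue of $\Sigma$ is bounded below. The noise is independent of the designs. Thus, with probability $1-O(1/n)$, in the entrywise maximum norm,
\[
\Sigma_n^*-\Sigma=O(\lambda),\qquad\Sigma_n-\Sigma_n^*=O(k/n),\qquad(V-V^*)^\top\varepsilon/n=O(\lambda\sqrt{k/n}),
\]
and both $V^\top\varepsilon/n$ and $V^{*\top}\varepsilon/n$ are at most $\lambda/2$.

The Lasso minimizes $\|\mathbf Y-Vb\|_2^2/(2n)+\lambda\|b\|_1$. Let $e$ and $e^*$ be the errors of the two fits, and let $s\le n^{1/5}$ be the sparsity. Comparing the objective at the solution and at the truth gives
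\[
\|e\|_1\le4\sqrt s\,\|e\|_2,\qquad e^\top\Sigma_ne\le3\lambda\sqrt s\,\|e\|_2.
\]
Since $s(\lambda+k/n)\to0$, it follows that $\|e\|_1=O(s\lambda)$. The same holds for $e^*$. Subtracting the optimality conditions of the two problems and using monotonicity of subgradients,
\[
(e-e^*)^\top\Sigma_n^*(e-e^*)\le\|e-e^*\|_1\,\big\|(\Sigma_n-\Sigma_n^*)e-(V-V^*)^\top\varepsilon/n\big\|_\infty .
\]
Replacing $\Sigma_n^*$ by $\Sigma$ on the left costs $O(s^2\lambda^3)$. Therefore
\[
\|e-e^*\|_2^2=O\big(\lambda^2\{s^2k/n+s\sqrt{k/n}+s^2\lambda\}\big)=O(\lambda^2n^{-0.035})=O(n^{-1.03}).
\]
The claim follows because $|W_j-W_j^*|\le2\|e-e^*\|_2$. \qed

\section{Proof of Proposition~\ref{prop:rank}}\label{app:rank}

Let $m=\lceil20\log_2n\rceil$ and $\epsilon=\sqrt{\log n/n}$. Divide the variables into $\lceil1/\alpha\rceil$ independent blocks of length $m+1$, with values $\pm1$. For a nonempty $S\subseteq[m]$, write $\chi_S(x)=\prod_{t\in S}x_t$. Give a block the law
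\[
P_S(x)=2^{-m-1}\{1+\epsilon\,\chi_S(x)x_{m+1}\}.
\]

\noindent\textbf{This law is a four-state HMM.}
Put $\lambda=0.995$, and use hidden states $(I_t,V_t)\in\{\pm1\}^2$. For $t\le m$, let $V_t$ be a fair sign. Let $I_t$ be $I_{t-1}V_t$ if $t\in S$ and $I_{t-1}$ otherwise, in both cases multiplied by an independent sign of mean $\lambda$. Start from $I_0=1$. Let $I_{m+1}$ be a fair sign, and let $V_{m+1}$ be $I_m$ times an independent sign of mean $\lambda'$. Emit $V_t$ times an independent sign of mean $\lambda$. The resulting law is $P_S$ if $\lambda'\lambda^{m+|S|+1}=\epsilon$. For large $n$ we have $\lambda^{2m+2}\ge\lambda^4n^{-0.3}\ge\epsilon$, so $\lambda'\le\lambda$. All probabilities are then at least $(1-\lambda)/4=1/800$.

\medskip
\noindent\textbf{The set $S$ is hidden.}
Draw $S$ uniformly, independently for each block. Within a block, put $y_i=\chi_S(X_i)X_{i,m+1}$. Under fair coins, the vectors $y=(y_1,\dots,y_n)$ are uniform, and they are pairwise independent as $S$ varies. The likelihood ratio of $P_S$ is $\prod_i(1+\epsilon y_i)$, whose second moment is at most $n$. For $|g|\le1$, the average over $S$ of $g(y)\prod_i(1+\epsilon y_i)$ therefore has variance at most $2n^{-19}$.

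Apply Chebyshev's inequality with $g=1$, $g=y_i$ and $g=y_iy_k$ for all $i\ne k$. With probability tending to one, these averages are all within $n^{-5}$ of $1$, $\epsilon$ and $\epsilon^2$, respectively. Two conclusions follow. First, the mixture law of $\bX$ approaches that of fair coins in total variation. Second, with probability tending to one, the posterior moments are
\[
\E[y_i\mid\bX]=\epsilon+O(n^{-5}),\qquad\E[y_iy_k\mid\bX]=\epsilon^2+O(n^{-5}).
\]
Conditioning also on $\tilde\bX$ does not change the posterior of $S$.

\medskip
\noindent\textbf{The filter fails.}
Let the response encode the values of $\chi_S$ in all blocks. The last variable $j$ of each block is null. For these variables, let
\[
W_j=\operatorname{sign}\sum_i\chi_S(X_i)(X_{ij}-\tilde X_{ij}),
\]
where $\chi_S(X_i)$ is read from $Y_i$. Set all other $W_k$ to zero. This is a knockoff statistic. The sum equals $2\sum_{i\in R}y_i$, where $R$ is the set of rows changed in column $j$. By the first conclusion above, $|R|\ge k_n$ with probability tending to one. Given $(\bX,\tilde\bX)$, the sum $\sum_{i\in R}y_i$ has mean $(1+o(1))\epsilon|R|$ and variance at most $|R|+o(1)$. Since $\epsilon^2k_n\to\infty$, Chebyshev's inequality gives $W_j=1$ with probability tending to one.

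The filter then selects exactly these $\lceil1/\alpha\rceil$ null variables. So the FDR tends to one on average over the sets $S$, and hence for some deterministic choice of them. \qed

\end{document}
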